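# Approximating the hybridization number of multiple nonbinary trees in fixed-parameter time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be a collection of $t$ rooted phylogenetic trees on the same $n$ taxa, and let $k$ be the least reticulation number of a network displaying all of them. We show how to construct a network that displays $\mathcal T$ and has reticulation number at most $2k$ in time $2^{O(k\log k)}\,\mathrm{poly}(n,t)$. Neither the number of trees nor their outdegrees are restricted. The same holds with the level in place of the reticulation number. We also show that the factor cannot be brought arbitrarily close to 1: under the Parameterized Inapproximability Hypothesis, there is an $\varepsilon>0$ such that no fixed-parameter algorithm achieves factor $1+\varepsilon$.

## 1. Introduction

Different genes of the same species often have different evolutionary trees. When hybridization or gene transfer causes the disagreement, a better description of the history is a *phylogenetic network*, in which lineages may merge as well as split. The Hybridization Number problem asks for a network that contains all the given trees and has as few merging events, or *reticulations*, as possible [2]. Realistic inputs consist of many trees. These trees are also nonbinary, because poorly supported edges are contracted, and the network may resolve their high-degree vertices in any way.

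For two binary trees the problem is NP-hard [3], but fixed-parameter tractable (FPT) in the optimum $k$ [4, 5]. Fixed-parameter algorithms followed for two nonbinary trees [6, 7] and for any number of binary trees [8]. Faster ones are known for three binary trees [9] and for constructing tree-child networks from binary trees [10]. Kelk and Scornavacca [11] proved fixed-parameter tractability for a relaxation in which only the individual clusters of the trees have to be represented.

The work closest to ours is that of van Iersel, Kelk and Scornavacca [1]; see also [12]. They obtained kernels with $4k(5k)^t$ and $20k^2(\Delta^+-1)$ leaves, where $\Delta^+$ is the largest outdegree in the input, and an $n^{f(k)}t$-time algorithm. Their main open question is what can be done when $k$ is the only parameter. To our knowledge, no constant-factor algorithm with a fixed-parameter running time has been published for this general case.

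Our main result is such an algorithm. For arbitrary input it returns a network with at most $2k$ reticulations in time $2^{O(k\log k)}\,\mathrm{poly}(n,t)$ (Theorem 1). We deduce the same result for the level, a parameter that can be much smaller than $k$ (Theorem 2).

Both the superpolynomial running time and the loss of a constant factor appear to be necessary. For the running time, the reduction of Kelk et al. [13] and a recent hardness result for Directed Feedback Vertex Set [14] exclude every constant factor in polynomial time, even for two binary trees, unless P = NP. For the factor, we prove that some ratio $1+\varepsilon$ is impossible in FPT time under the Parameterized Inapproximability Hypothesis. Assuming only FPT ≠ W[1], we exclude every computably sublinear additive error (Theorem 3).

Like the kernels of [1], our algorithm works with chains of taxa that are common to all trees. The difficulty, which is already visible in [12], is to decide where edges of the network leave a chain. An edge that leaves in the middle acts for some trees as if it left at the top, and for others as if it left at the bottom. With many trees, all positions may behave differently. Instead of searching for the right position, we attach the edge to both ends of the chain, at the price of one reticulation. An exchange argument shows that this price has to be paid at most $k$ times. If the construction fails, it yields at most two trees, one of which points to a place where the optimal network interrupts a chain. Branching on these places gives a bounded search tree.

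## 2. Preliminaries

We use the terminology of [1]. A *network* on $X$ is an acyclic digraph with a single root, with no vertex of indegree and outdegree 1, and with leaves identified with the elements of $X$. A *reticulation* is a vertex of indegree at least 2, and $r(N)=|E(N)|-|V(N)|+1$. A *tree* is a network without reticulations whose root has at least two children. A network *displays* a tree $T$ if contracting edges in one of its subgraphs gives $T$. We write $r(\mathcal T)$ for the minimum of $r(N)$ over all networks displaying every tree in $\mathcal T$, and we put $n=|X|$ and $t=|\mathcal T|$.

**Problem:** Hybridization Number
**Instance:** Trees $\mathcal T$ with common leaf set $X$, and an integer $k$.
**Question:** Is $r(\mathcal T)\le k$?

A *cluster* of $T$ is the set of leaves below a vertex that is neither a leaf nor the root. A *switching* $S$ of $N$ retains one incoming edge of each reticulation. Let $L_S(v)$ be the set of taxa that descend from $v$ in $S$; every vertex counts as its own descendant. We say that $S$ *displays* $T$ if each cluster of $T$ equals $L_S(v)$ for some $v$. Then $N$ displays $T$ exactly when one of its switchings does.

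In constructions we tolerate unlabelled sinks and vertices of indegree and outdegree 1. Cleaning these up preserves the displayed trees and does not increase $r$.

A network is *binary* if all indegrees and outdegrees are at most 2 and each reticulation has one child. Any network can be made binary without changing $r$ or losing a displayed tree [1, Observation 1]. We give each binary network an additional root $\rho$ of outdegree 1, and we write $p(x)$ for the parent of a leaf $x$.

If two taxa have a common parent in every input tree, we may delete one of them and later reinsert it as the sibling of the other. This is the subtree reduction of [1], and it preserves $r(\mathcal T)$. An instance is *reduced* if it has no such pair. A network displaying a reduced instance has no two leaves with a common parent.

Following [11], write $x\preceq y$ if every cluster of every input tree that contains $x$ also contains $y$. In a reduced instance this is a partial order.

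In a binary network, we say that a leaf $y$ *follows* a leaf $x$ if $p(y)$ is a child of $p(x)$ and neither parent is a reticulation. A *run* is a nonempty sequence of leaves in which each follows the previous one. The maximal runs are the nonempty *sides* of the underlying generator, so the known bound on the number of sides reads as follows.

**Lemma 1** ([8]; see [1, Lemma 1]). *If $N$ is binary, $1\le r(N)\le k$, and no two leaves have a common parent, then $N$ has fewer than $5k$ maximal runs.*

The next observation holds because the edge $(p(x),p(y))$ belongs to every switching.

**Observation 1.** *Suppose that $y$ follows $x$ and that the switching $S$ displays $T$. Every cluster of $T$ containing $x$ contains $y$. If a cluster $L_S(v)$ of $T$ contains $y$ but not $x$, then $v=p(y)$.*

## 3. A 2-approximation for arbitrary sets of trees

Throughout this section, $\mathcal T$ is reduced and $n\ge2$. In the analysis, $N$ is a binary network that displays $\mathcal T$ and has $r(N)\le k$. The algorithm does not know $N$.

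We begin by expressing the common chains of [1] in terms of clusters.

**Definition 1.** Let $P=(x_1,\dots,x_s)$ with $s\ge1$ and $x_1\prec\dots\prec x_s$. A cluster *breaks* $P$ if it contains $x_s$ but not $x_1$. We call $P$ a *chain* if, for each $T\in\mathcal T$, all clusters of $T$ that break $P$ have the same intersection with $X\setminus P$.

Every cluster meets a chain in a suffix, possibly empty. A break has *position* $i$ if it contains $x_{i+1}$ but not $x_i$. The breaks of $P$ in one tree are nested. We call the largest one the *first* break and the smallest one the *last* break. Consecutive elements of a chain again form a chain, and every run of $N$ is a chain by Observation 1.

Position $i$ of a chain is a *seam* if $x_{i+1}$ does not follow $x_i$ in $N$. The seams cut the chain into runs, which we call its *pieces*.

**Lemma 2.** *In polynomial time, $X$ can be partitioned into chains that have at most $40k$ pieces in total.*

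*Proof.* Form a digraph $D$ on $X$ with an arc $(x,y)$ whenever $x$ is the greatest element of $\{z:z\prec y\}$. Retain one outgoing arc at each vertex that has any. This leaves a collection of disjoint paths. Cut each path greedily, from its start, into chains that are as long as possible.

Put $m=5k$, and call a pair $(x,y)$ *true* if $y$ follows $x$. By Lemma 1, at most $m$ leaves follow no leaf, so there are at least $n-m$ true pairs.

Suppose that a true pair $(x,y)$ is not an arc of $D$. Then some $z\prec y$ lies in a cluster $C$ that avoids $x$, and we charge the pair to $z$. As $y\in C$, Observation 1 shows that all of $C$ lies below $p(y)$. In particular, $p(z)$ is a proper descendant of $p(y)$.

If $z$ followed a leaf $w$, then some cluster would contain $z$ but not $w$. That cluster would contain $y$, which would put $p(y)$ below $p(z)$. Hence $z$ follows no leaf. If a second pair $(x',y')$ were charged to $z$, then $y'\in C$, and by symmetry $p(y)$ and $p(y')$ would descend from each other. So at most $m$ true pairs are missing from $D$.

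Thus $D$ has at least $n-2m$ true arcs, and at most $2m$ other arcs. A true arc is discarded only in favour of one of these others, so at least $n-4m$ true arcs are retained. They divide the paths into at most $4m$ runs. Since runs are chains and the greedy division is optimal, it produces at most $4m$ chains. The number of pieces is therefore at most $8m$. ∎

Given a partition into chains, we next record how $N$ connects the pieces, while forgetting their lengths.

If the parent of the first leaf of a piece $Q$ is a reticulation, then $Q$ is a single leaf, which we call the *inlet* of $Q$. Otherwise the parents of the leaves of $Q$ form a path. Its first vertex is the *inlet* of $Q$, its last vertex is the *outlet*, and all its vertices except the first are called *inner* vertices. Delete each such path together with its leaves. Keep only the inlet, as a sink with its incoming edge, and the outlet, as a source with its outgoing edge. These become two distinct vertices even if the path has only one. The root $\rho$ also counts as an outlet.

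**Definition 2.** A *frame* for a partition into chains consists of the following data.

1. An acyclic digraph $F$ with at most $84k$ vertices. Indegrees are at most 2, and at most $k$ vertices have indegree 2. Its sinks are called inlets. Its sources are called outlets, and one of them is $\rho$.
2. At most $40k$ *boxes*, each consisting of one inlet and at most one outlet. Together they partition the inlets and the outlets other than $\rho$.
3. A linear order on the boxes, such that $Q$ is earlier than $Q'$ whenever the outlet of $Q$ reaches the inlet of $Q'$ in $F$.
4. A distribution of the boxes over the chains, giving each chain a nonempty list of boxes.

The construction above yields the *true frame*. Its boxes are the pieces, ordered by a topological order of $N$, and each chain lists its pieces from $x_1$ to $x_s$. The vertex bound holds because the generator of $N$ has at most $4k$ vertices [1, Lemma 1]. There are $2^{O(k\log k)}$ frames, and they can be enumerated in that time.

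Now fix any frame. The *entry* of a chain is the inlet of its earliest box. We order the chains by their earliest boxes. This gives the following property:

$$\text{if an outlet of chain } P \text{ reaches the entry of } P' \text{ in } F,\text{ then } P \text{ is earlier than } P'. \tag{1}$$

For each outlet $u\ne\rho$, choose a set $A_u$ of one or two taxa from the chain of $u$. We assemble a network $N(A)$ from $F$ in three steps.

- For each chain $(x_1,\dots,x_s)$, add a path $w_{x_1},\dots,w_{x_s}$, and make each $x_i$ a child of $w_{x_i}$.
- Add an edge from the entry of the chain to $w_{x_1}$.
- Add an edge $(w_a,u)$ for each outlet $u\neq\rho$ and each $a\in A_u$.

By (1), the result is acyclic, and

$$r(N(A))\le k+|\{u:|A_u|=2\}|. \tag{2}$$

The next definition lets us verify that $N(A)$ displays a tree one component of $F$ at a time. Components are taken in the undirected sense.

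**Definition 3.** A *branch* is an out-tree $R\subseteq F$ that is rooted at an outlet and whose leaves are entries. We say that $R$ *enters* the corresponding chains. A branch carries a *label* $a$, which is a taxon of the chain of its outlet. If the outlet is $\rho$, the label is a dummy that lies in no cluster. The branch is *valid* for $T$ if every cluster $C$ of $T$ satisfies two conditions.

- **(V1)** If $a\in C$, then every chain entered by $R$ is contained in $C$.
- **(V2)** Suppose that $a\notin C$ and that $R$ enters some chain contained in $C$. Then the chains entered by $R$ and contained in $C$ are exactly those whose entries lie below some one vertex of $R$, and the earliest chain meeting $C$ is among them.

A *routing* of $T$ in a component $\Gamma$ of $F$ is a set of vertex-disjoint valid branches that covers all entries in $\Gamma$. We call $T$ *orderly* if every chain broken by a cluster $C$ of $T$ is the earliest chain meeting $C$.

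**Lemma 3.** *Suppose that $T$ is orderly and has a routing in every component, where each branch rooted at an outlet $u\ne\rho$ has its label in $A_u$. Then $N(A)$ displays $T$.*

*Proof.* Take a switching $S$ that contains all the branches, together with the edge $(w_a,u)$ for each branch with outlet $u\neq\rho$ and label $a$. Let $C$ be a cluster of $T$, and let $P_0$ be the earliest chain meeting $C$. Every other chain is contained in $C$ or disjoint from it.

If $C$ breaks $P_0$, put $v=w_x$, where $x$ is the first taxon of $P_0$ in $C$. Otherwise $P_0\subseteq C$. The branch entering $P_0$ then has its label outside $C$ by (1), and we let $v$ be the vertex given by (V2).

We prove, by induction along the order of the chains, that $w_x$ descends from $v$ in $S$ exactly when $x\in C$. For $P_0$ this follows from the choice of $v$. Let $P\ne P_0$ be entered by a branch $R$ with label $a$.

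If $a\in C$, then $w_a$ descends from $v$ by induction, and hence so does all of $P$. Also $P\subseteq C$ by (V1).

If $a\notin C$, then $R$ starts at $\rho$ or $w_a$ does not descend from $v$. So the taxa of $P$ descend from $v$ exactly when $v$ lies on $R$ above the entry of $P$. In that case $P\subseteq C$, by the choice of $v$. Conversely, if $P\subseteq C$, then (V2) shows that $P_0\subseteq C$ and that $R$ enters $P_0$. Thus $v$ lies on $R$ above the entry of $P$.

It follows that $L_S(v)=C$. ∎

Call a tree $T\in\mathcal T$ *tame* if there is no chain in which its first or last break is at a seam.

**Lemma 4.** *In the true frame, every tame tree $T$ is orderly. Moreover, $T$ has a routing in every component in which each branch rooted at the outlet of a piece is labelled by the last taxon of that piece.*

*Proof.* Let $S$ be a switching of $N$ that displays $T$. For each cluster $C$ of $T$, fix a vertex $v_C$ with $L_S(v_C)=C$. If $C$ is the first or last break of a chain, then $v_C$ is an inner vertex of one of its pieces, by Observation 1.

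Let $C_1$ be the first break of a chain $P$, and let $Q_1$ be the piece containing $v_{C_1}$. Every piece whose first taxon lies in $C_1$ is later than $Q_1$. So the first taxon of the earliest piece of $P$ lies in no break of $P$. Therefore, for every chain $P$ and every cluster $C$ of $T$,

$$P\subseteq C\iff\text{the entry of }P\text{ descends from }v_C\text{ in }S. \tag{3}$$

To see that $T$ is orderly, let $C$ break $P$ and meet another chain $P'$. Then $C_1$ meets $P'$ as well. Suppose that $C_1$ breaks $P'$. The first break $C_1'\supseteq C_1$ of $P'$ has the same intersection with $P$ as $C_1$ has. So it breaks $P$, and hence $C_1'=C_1$. Then $v_{C_1}$ lies in two different pieces, which is impossible. Thus $P'\subseteq C_1$, and all pieces of $P'$ are later than $Q_1$. So $P$ is earlier than $P'$.

From each entry, follow $S$ upwards in $F$ to an outlet. These paths form disjoint branches, which we label as in the statement. A label belongs to $C$ exactly when its outlet descends from $v_C$. Together with (3), this gives (V1).

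For (V2), let $R$ have its label outside $C$ and enter a chain $P'\subseteq C$. Then $v_C$ lies on $R$ and is not its outlet. By (3), the chains entered by $R$ and contained in $C$ are those whose entries lie below $v_C$. It remains to show that the earliest chain $P_0$ meeting $C$ is one of them.

Suppose that $C$ breaks $P_0$. The last break $C_2\subseteq C$ of $P_0$ also contains $P'$. So $v_{C_2}$ lies on the path from $v_C$ to the entry of $P'$. This path contains no inner vertex, a contradiction.

Hence $P_0\subseteq C$. By (1), the branch entering $P_0$ has its label outside $C$. So it also contains $v_C$ as a vertex other than its outlet, and it must be $R$. ∎

We now show that the two ends of a chain can stand in for any label.

**Lemma 5.** *Let $T$ be orderly, and let a valid branch have its label $a$ in the chain $P=(x_1,\dots,x_s)$. Then $a$ lies in the same clusters of $T$ as $x_1$, or in the same clusters as $x_s$.*

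*Proof.* Otherwise $a$ lies in the first break $C_1$ of $P$ but not in the last break $C_2$. Let $P'$ be a chain entered by the branch. By (V1), $P'\subseteq C_1$. Thus $P'\ne P$, and so $P'\subseteq C_2$. The earliest chain meeting $C_2$ is $P$, so (V2) gives $P\subseteq C_2$. This contradicts the fact that $C_2$ breaks $P$. ∎

Attaching every outlet to both ends of its chain would cost too many reticulations. The following exchange argument saves one in each component that contains no undirected cycle.

**Lemma 6.** *Let $\Gamma$ be a component of $F$ whose underlying graph is a tree. Let $u\ne\rho$ be an outlet in $\Gamma$, with chain $P$, and let $T$ be orderly. Let $I_T$ be the set of all $a\in P$ for which $T$ has a routing in $\Gamma$ that does not use $u$ or gives it label $a$. Then $I_T$ is an interval of $P$, possibly empty.*

*Proof.* If $T$ has no break in $P$, or if some routing avoids $u$, then $I_T$ is empty or equal to $P$. Assume that neither is the case, and let $C_1$ and $C_2$ be the first and last break of $P$. Validity depends only on which clusters contain the label. So, by Lemma 5, $I_T$ is empty, the prefix $P\setminus C_1$, the suffix $P\cap C_2$, or the union of the two. We must exclude the union.

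Suppose that there are routings $\mathcal R_0$ and $\mathcal R_1$ whose branches $R_0$ and $R_1$ at $u$ have labels $x_1$ and $x_s$, respectively. By (V1), every chain entered by $R_1$ is contained in $C_1$. By (V2), no chain entered by $R_0$ is contained in $C_1$, since the earliest chain meeting $C_1$ is $P$. Hence $K=R_0\cap R_1$ is a subtree of $\Gamma$ that contains $u$ and no entry.

Consider a component $\Delta$ of $\Gamma-V(K)$. Exactly one edge joins $\Delta$ to $K$, and there is an $i\in\{0,1\}$ such that $R_i$ does not use this edge. The other branches of $\mathcal R_i$ avoid $K$ altogether. So the branches of $\mathcal R_i$ that meet $\Delta$ are contained in $\Delta$, and they cover its entries. Collecting these branches over all $\Delta$ gives a routing that avoids $u$, a contradiction. ∎

**Lemma 7.** *Given a partition into chains and a frame, one can find in time $2^k\,\mathrm{poly}(n,t,k)$ either a network that displays $\mathcal T$ and has reticulation number at most $2k$, or a set of at most two trees of $\mathcal T$. In the second case, if the frame is the true frame, then one of these trees is not tame.*

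*Proof.* The branches of a routing are determined by the choice of one incoming edge at each vertex of indegree 2. Their labels can be tested independently. So the existence of routings, and the sets $I_T$, can be determined within the stated time.

If some tree is not orderly, or has no routing in some component, return that tree. In the true frame it is not tame, by Lemma 4.

Otherwise consider each component $\Gamma$ that is a tree and does not contain $\rho$. Choose one outlet $u_\Gamma$ in it, and compute the nonempty intervals $I_T$ of Lemma 6. If they have no common element, then two of them are disjoint, and we return the corresponding trees. In the true frame these are not both tame, since by Lemma 4 the interval of a tame tree contains the last taxon of the piece of $u_\Gamma$. If the intervals have a common element $a$, put $A_{u_\Gamma}=\{a\}$.

If no trees have been returned, let $A_u$ consist of the two ends of the chain of $u$ for each remaining outlet $u\ne\rho$. By Lemmas 3 and 5, $N(A)$ displays $\mathcal T$.

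A component with $\nu$ vertices, of which $o$ are outlets and $r$ have indegree 2, has $\nu-o+r$ edges. Since it is connected, $o\le r+1$, with equality only if it is a tree. In that case one of its outlets is $\rho$ or $u_\Gamma$. So at most $r$ of its outlets have $|A_u|=2$. By (2), $r(N(A))\le2k$. ∎

---

**Algorithm 1.** Approximation algorithm for a reduced instance.

1. Compute the partition $\mathcal P$ of Lemma 2.
2. Call Search($\mathcal P,F$) for every frame $F$ for $\mathcal P$.
3. If no call outputs a network, report that $r(\mathcal T)>k$.

Search($\mathcal P,F$):

1. Apply Lemma 7. If it gives a network, output that network and halt.
2. Otherwise, for each returned tree $T$, each chain $P=(x_1,\dots,x_s)$ with box list $Q_1,\dots,Q_q$, each position $i$ of the first or last break of $P$ in $T$, and each $j$ with $1\le j<q$:
   - replace $P$ by the chains $(x_1,\dots,x_i)$ and $(x_{i+1},\dots,x_s)$;
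   - give them the lists $Q_1,\dots,Q_j$ and $Q_{j+1},\dots,Q_q$;
   - call Search on the result.

---

**Theorem 1.** *Given any collection $\mathcal T$ of trees on $X$ and an integer $k\ge1$, one can in time $2^{O(k\log k)}\,\mathrm{poly}(n,t)$ either construct a network that displays $\mathcal T$ and has reticulation number at most $2k$, or conclude that $r(\mathcal T)>k$. Consequently, Hybridization Number has a 2-approximation that runs within this time bound for $k=r(\mathcal T)$.*

*Proof.* Reduce the instance. If one taxon remains, then $r(\mathcal T)=0$, and undoing the reductions gives a tree. Otherwise run Algorithm 1. Any network that it outputs is correct by Lemma 7.

Suppose that $N$ exists, and consider a call on the true frame that does not output a network. One of the returned trees has a first or last break at a seam. Splitting a chain at a seam does not change the pieces. So, for the right $j$, one of the recursive calls is again on the true frame, and it has one more chain. There are never more than $40k$ chains, so some call outputs a network.

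There are $2^{O(k\log k)}$ initial frames. Each search tree has depth at most $40k$ and at most $160k$ children per node. This gives the running time. For the last statement, try $k=1,2,\dots$ until a network is found. ∎

## 4. A 2-approximation for the level

A *blob* of a binary network is a component that remains when all cut-edges are deleted. The *level* of the network is the largest number of reticulations in one blob. Let $\ell(\mathcal T)$ be the minimum level of a binary network displaying $\mathcal T$. We use the decomposition by conflicting clusters, which is known for characters and clusters [19, 20], and give the short proof for trees.

Two sets *conflict* if they intersect and neither contains the other. Consider the conflict graph on all clusters of $\mathcal T$, and let $\mathcal K$ range over its components with at least two clusters. Put $U_{\mathcal K}=\bigcup\mathcal K$. The *atoms* of $\mathcal K$ are the classes of taxa of $U_{\mathcal K}$ that belong to the same members of $\mathcal K$. For each $T\in\mathcal T$, the clusters of $T$ that lie in $\mathcal K$ define a tree whose leaves are the atoms. Let $\mathcal T_{\mathcal K}$ be the collection of these trees.

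**Lemma 8.** *We have $r(\mathcal T_{\mathcal K})\le\ell(\mathcal T)$ for every $\mathcal K$. Conversely, networks with reticulation number at most $m$ for all the $\mathcal T_{\mathcal K}$ can be combined in polynomial time into a network of level at most $m$ that displays $\mathcal T$.*

*Proof.* Let $A$ be a nonempty set that conflicts with no member of $\mathcal K$. If $A$ contains one member, then it contains every member that conflicts with it, and hence all members. So $A$ contains $U_{\mathcal K}$, lies in one atom, or is disjoint from $U_{\mathcal K}$.

Let a binary network display $\mathcal T$. The set of taxa below a cut-edge is the same in all switchings, so it conflicts with no input cluster. Take the lowest cut-edge whose set contains $U_{\mathcal K}$, and let $B$ be the blob below it. The set of each cut-edge leaving $B$ lies in one atom or avoids $U_{\mathcal K}$. Hence any vertex that represents a member of $\mathcal K$ in a switching belongs to $B$. Therefore $B$, together with one outgoing cut-edge for each atom, displays $\mathcal T_{\mathcal K}$.

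For the converse, apply the first paragraph to the members of another component $\mathcal K'$. By connectivity, either they all lie in one atom of $\mathcal K$, or each of them contains or avoids $U_{\mathcal K}$. So $U_{\mathcal K}$ and $U_{\mathcal K'}$ are disjoint, or one lies in an atom of the other component. It follows that the sets $U_{\mathcal K}$, their atoms and the conflict-free clusters define a tree on $X$, in which the children of $U_{\mathcal K}$ are its atoms. Replace each vertex $U_{\mathcal K}$ by a binary version of the network for $\mathcal T_{\mathcal K}$, and resolve the other vertices arbitrarily. Switchings can be chosen independently in the inserted networks, so the result displays $\mathcal T$. ∎

Applying Theorem 1 to each $\mathcal T_{\mathcal K}$ gives the following.

**Theorem 2.** *For any collection $\mathcal T$ of trees on $X$, with $\ell=\ell(\mathcal T)\ge1$, a network of level at most $2\ell$ that displays $\mathcal T$ can be constructed in time $2^{O(\ell\log\ell)}\,\mathrm{poly}(n,t)$.*

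## 5. A lower bound on the approximation factor

The *Parameterized Inapproximability Hypothesis* (PIH) of Lokshtanov et al. [15] concerns binary constraint satisfaction, with the number of variables as parameter. We use it in the following form. For some $\delta>0$, no FPT algorithm distinguishes satisfiable instances from those in which every assignment violates at least a $\delta$ fraction of the constraints. Guruswami et al. [16] derived this from the Exponential Time Hypothesis. By expander replacement [17, Lemma 4.1], which works over any alphabet, we may assume that each variable occurs in a bounded number of constraints.

We first pass to constraints given by inequalities, in the manner of Grid Tiling with $\le$ [18]. A *tiling instance* consists of a loopless cubic multigraph $G=(V,E)$, an integer $M\ge1$ given in unary, and a set $\Sigma_v\subseteq\{0,\dots,M\}^3$ for each $v\in V$. The three coordinates correspond to the three half-edges at $v$.

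A *valuation* gives each half-edge $e$ a number $\pi_e\in\{0,\dots,M\}$. It satisfies a vertex $v$ if the triple at $v$ is *dominated*, that is, coordinatewise at most some member of $\Sigma_v$. It satisfies an edge $f=\{e,\bar e\}$ if $\pi_e+\pi_{\bar e}\ge M$. A *violation* is an unsatisfied vertex or edge.

**Lemma 9.** *With parameter $|V|$, it is W[1]-hard to decide whether a tiling instance has a valuation without violations. Under PIH, there is a $\delta'>0$ such that no FPT algorithm distinguishes this case from the case in which every valuation has at least $\delta'|V|$ violations.*

*Proof.* Take an instance of binary constraint satisfaction without isolated variables. The *states* of a variable are its values, and the states of a constraint are its allowed pairs. Number the states within $\{0,\dots,M\}$.

Represent each variable or constraint with $j$ incidences by a cycle on $2j$ vertices. Each of these vertices has a backward, a forward and a spare half-edge. Its triples are $(M-a,\,a,\,\varphi(a))$, where $a$ ranges over the states and $\varphi$ is specified as follows. For each incidence of a variable $x$ with a constraint, join their cycles by two edges made of spare half-edges. Let $b_x$ be the value of $x$ in state $b$ of the constraint. On the first edge, use $\varphi(a)=a$ at the variable and $\varphi(b)=M-b_x$ at the constraint. On the second, use $M-a$ and $b_x$.

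A satisfying assignment gives a valuation without violations. Conversely, if a cycle has no violations, then the states of its dominating triples are nonincreasing around the cycle, and hence all equal. Two satisfied spare edges between such cycles give $a=b_x$. So we obtain an assignment that satisfies every constraint for which no violation touches its own cycle or the cycles of its variables.

This proves the first statement, because binary constraint satisfaction is W[1]-hard. For the second, note that $|V|$ is eight times the number of constraints, and that with bounded occurrences each violation affects a bounded number of constraints. ∎

We now turn a tiling instance into a set of trees. Put
$$g=|V|+|E|,\qquad k=2g+2|E|=8|V|.$$
The *base tree* has root $o$. It contains a path
$$o\to(e,0)\to(e,1)\to\dots\to(e,M)\to z_e$$
for each half-edge $e$, and an edge $o\to z_f$ for each $f\in E$. Subdivide each base edge by $10k$ vertices. Attach a new taxon to each subdividing vertex and to each $z_e$ and $z_f$.

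The *regions* are the sets $R_e=\{(e,0),\dots,(e,M)\}$ and the single vertices $z_e$ and $z_f$. There are $g+2|E|$ further taxa, called *movers*, each with three regions.

| Mover | Regions |
|---|---|
| $y_v$, for $v\in V$ | $R_e$ for the three half-edges $e$ at $v$ |
| $y_f$, for $f=\{e,\bar e\}\in E$ | $z_f,\ z_e,\ z_{\bar e}$ |
| $y_e$, for each half-edge $e$ | $R_e,\ z_e,\ z_{\bar e}$ |

We call the $y_v$ and $y_f$ the *main* movers. Each region belongs to exactly one main mover.

An input tree is specified by a set of *kept* base edges and a base vertex for each mover, called its *position*. We attach the movers at their positions, contract all parts of the base edges that are not kept, and suppress vertices with one child. Two base vertices are *merged* in the tree if no kept edge separates them. The collection $\mathcal T$ consists of four kinds of trees.

- **(T1)** All *placement trees*. Keep the edges entering the vertices $(e,0)$, $z_e$ and $z_f$. Put each mover in one of its regions, in such a way that $z_e$ and $z_{\bar e}$ are never both occupied.
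- **(T2)** For each half-edge $e$ at a vertex $v$, one placement tree with $y_v$ and $y_e$ in $R_e$, refined by the additional cluster $\{y_v,y_e\}$.
- **(T3)** One tree for each vertex $v$, with half-edges $e_1,e_2,e_3$, and each triple $(a_1,a_2,a_3)$ that is not dominated. Keep the three edges entering the $(e_i,a_i)$. Put all main movers at $o$. For each edge $\{e,\bar e\}$, put $y_e$ and $y_{\bar e}$ together at one of $z_e,z_{\bar e}$.
- **(T4)** One tree for each edge $\{e,\bar e\}$ and each $a\in\{1,\dots,M\}$. Keep the edges entering $(e,a)$ and $(\bar e,M+1-a)$. Put $y_e$ at $z_e$, put $y_{\bar e}$ at $z_{\bar e}$, and put all other movers at $o$.

There are at most $3^k$ placement trees, so the construction takes FPT time.

For each mover and each of its regions, some placement tree has that mover alone in that region. Each base edge is kept in some tree in which its subdividing vertices have exactly one leaf child each. These two facts show that $\mathcal T$ is reduced.

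**Lemma 10.** *If some valuation $\pi$ has no violations, then $r(\mathcal T)\le k$.*

*Proof.* Start with the subdivided base tree and its attached taxa. Give each vertex $(e,\pi_e)$ a new child $u_e$. Then add the following $k$ reticulations.

- For each vertex $v$, add $h_v$ with parents $u_{e_2}$ and $u_{e_3}$, and a parent of $y_v$ with parents $u_{e_1}$ and $h_v$.
- For each edge $f=\{e,\bar e\}$, add $h_f$ with parents $z_e$ and $z_{\bar e}$, and a parent of $y_f$ with parents $z_f$ and $h_f$.
- For each half-edge $e$ of an edge $f$, add a parent of $y_e$ with parents $u_e$ and $h_f$.

Apart from the additional cluster in (T2), a tree is displayed if every mover can be switched to a base vertex that is merged with its position.

This is possible in (T1) and (T2), because $h_f$ has to serve only one of $z_e,z_{\bar e}$. The additional cluster in (T2) is represented by $u_e$.

In (T3), some $i$ has $\pi_{e_i}<a_i$, and $y_v$ uses $u_{e_i}$. Each other main mover uses a fully contracted path, and the movers $y_e$ use the vertices $h_f$.

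In (T4), we have $\pi_e\ge a$ or $\pi_{\bar e}\ge M+1-a$. In the first case $y_e$ uses $u_e$ and $y_{\bar e}$ uses $h_f$; the second case is symmetric. Each remaining mover uses a fully contracted path. ∎

**Lemma 11.** *If $r(\mathcal T)\le k+d$ with $0\le d\le k$, then some valuation has at most $16d$ violations.*

*Proof.* Let $N$ be a binary network displaying $\mathcal T$ with $r(N)\le k+d$. We first locate the base vertices in $N$.

By Lemma 1, two of the $10k$ taxa on a base edge $\beta$ belong to the same run. Let $c\prec c'$ be these taxa, and let $x$ be the leaf that follows $c$. Then $c\prec x\preceq c'$, and a tree that keeps $\beta$ shows that $x$ is also a taxon on $\beta$. Call $p(x)$ the *gate* of $\beta$. By Observation 1, whenever a switching displays a tree that keeps $\beta$, the taxa below this gate form the cluster of the parent of $x$ in that tree.

The gates and $\rho$ are the *sources* of $N$. We name the gate of $\beta$ after the head of $\beta$, and we name $\rho$ after $o$. In a switching, the *route* of a mover is the path to it from the nearest source above it. Routes with different sources are disjoint.

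**Claim 1.** *In a switching that displays $T\in\mathcal T$, the source of each mover is merged in $T$ with its position.*

Let $\beta$ be a kept edge. The position of the mover is below $\beta$ exactly when the mover descends from the gate of $\beta$, that is, exactly when its source does. Each gate is the parent of a taxon on its own base edge. So the source descends from the gate of $\beta$ exactly when it lies below $\beta$ as a base vertex. This proves the claim.

The *feeder* of an edge $(u,w)$ entering a reticulation is the first source or reticulation met when going upwards from $u$, including $u$ itself. Thus each reticulation has two feeders, not necessarily distinct.

By Claim 1, each mover $y$ has sources in three different regions in suitable placement trees. So, going upwards from $y$, we meet a reticulation $q_y$ before any source, and at most one feeder of $q_y$ is a source. Every route through $q_y$ has the same source as $y$. In particular, the $q_y$ are distinct.

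Call all other reticulations *hidden*. There are at most $g+d$ of them. A *slot* is an edge entering a hidden reticulation. A region *owns* a slot if the feeder of that slot is a source in the region.

Suppose that a region $R$ of $y$ contains no feeder of $q_y$. In a placement tree with $y$ alone in $R$, the first reticulation on the route of $y$ is hidden. So this route uses a slot owned by $R$. Hence the regions of each main mover own at least two slots in total.

Let $\alpha$ be the number of main movers whose regions own more than two slots, and let $\lambda$ be the number of slots that no region owns. Counting slots gives $2g+\alpha+\lambda\le2(g+d)$, and so
$$\alpha+\lambda\le2d.$$

Consider a main mover $y$ whose regions own exactly two slots. One of its regions, called its *direct* region, contains a feeder of $q_y$. The other feeder $h_y$ lies on every route to $y$ from the remaining two regions. It is hidden, since $y$ can be alone in these regions. Different main movers have different $h_y$, since they can be placed in non-direct regions simultaneously.

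Call such a mover *regular* if, in addition, both slots entering $h_y$ are owned, and neither $h_y$ nor $q_y$ is the feeder of a slot. Each unowned slot disqualifies at most two movers. So at most $\alpha+2\lambda\le4d$ main movers are not regular.

A regular mover has just three possible sources, one in each of its regions. The only slots that these regions own are the two entering $h_y$. If $y_v$ is regular, define $\pi_e$ for each half-edge $e$ at $v$ by letting $(e,\pi_e)$ be its possible source in $R_e$. Define the remaining values arbitrarily.

If $y_v$ is regular, then $v$ is satisfied. Otherwise, in the tree (T3) for the triple at $v$, none of the possible sources of $y_v$ would be merged with $o$.

**Claim 2.** *Let $f=\{e,\bar e\}$ join $v$ and $\bar v$. If $y_v$, $y_{\bar v}$ and $y_f$ are regular, then $f$ is satisfied.*

Write $q_e,q_v,h_v,h_f$ for the vertices belonging to the corresponding movers.

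First we show that $q_e$ has a feeder in $R_e$. Take a placement tree with $y_e$ in $R_e$ and $y_v$ in a different, non-direct region. If $q_e$ had no feeder in $R_e$, the route of $y_e$ would use a slot owned by $R_e$ and would pass through $h_v$. The route of $y_v$ also passes through $h_v$, from a different source, which is impossible.

So neither $z_e$ nor $z_{\bar e}$ feeds $q_e$. Each of them therefore owns a slot, and these are the two slots entering $h_f$. Moreover, the second feeder of $q_e$ lies on a route from $z_e$, so it is neither $h_v$ nor $q_v$.

Next we show that the feeder of $q_e$ in $R_e$ is $(e,\pi_e)$. In a switching that displays the tree (T2) for $e$, some vertex has exactly the taxa $y_v$ and $y_e$ below it. No gate descends from that vertex, so both movers have source $(e,\pi_e)$. No other mover has this source. Hence each reticulation before $q_e$ on the route of $y_e$ is hidden or equal to $q_v$. The first hidden one other than $h_v$ would be fed by $(e,\pi_e)$, $h_v$ or $q_v$, and regularity excludes all three. So only $h_v$ and $q_v$ can precede $q_e$ on this route. Neither of them feeds $q_e$, and therefore $(e,\pi_e)$ does. The same arguments apply to $\bar e$.

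Finally, suppose that $\pi_e+\pi_{\bar e}<M$, and consider the tree (T4) with $a=\pi_e+1$. The source of $y_e$ is $z_e$ or some $(e,i)$ with $i>\pi_e$, and no other mover shares it. This source does not feed $q_e$, so the first reticulation on the route is hidden. A slot owned by $R_e$ can only have feeder $(e,\pi_e)$. Hence the route starts at $z_e$ and passes through $h_f$. Since $\pi_{\bar e}<M+1-a$, the route of $y_{\bar e}$ likewise starts at $z_{\bar e}$ and passes through $h_f$. Routes with different sources are disjoint, so this is a contradiction, and the claim follows.

Each main mover that is not regular thus accounts for at most one violated vertex and three violated edges. There are at most $16d$ violations. ∎

**Theorem 3.** *Consider algorithms that take $(\mathcal T,k)$ as input and run in FPT time with parameter $k$.*

*(a) Under PIH, there is an $\varepsilon>0$ such that no such algorithm distinguishes $r(\mathcal T)\le k$ from $r(\mathcal T)>(1+\varepsilon)k$.*

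*(b) Let $\omega\ge1$ be computable, nondecreasing and unbounded. Unless FPT = W[1], no such algorithm distinguishes $r(\mathcal T)\le k$ from $r(\mathcal T)>k+k/\omega(k)$.*

*Proof.* Satisfiable tiling instances give $r(\mathcal T)\le k$, by Lemma 10.

For (a), we may assume that $\delta'\le1$. If every valuation has at least $\delta'|V|=\delta'k/8$ violations, then Lemma 11 gives $r(\mathcal T)\ge k+\delta'k/128$. So $\varepsilon=\delta'/200$ suffices.

For (b), take a tiling instance with $\nu$ vertices, and apply the construction to $c$ disjoint copies of it. Then $k=8c\nu$. Choose $c$ so that $\omega(k)>128\nu$. If the original instance is unsatisfiable, every valuation has at least $c$ violations. Lemma 11 then gives $r(\mathcal T)\ge k+c/16>k+k/\omega(k)$. ∎

## 6. Discussion and open problems

Under PIH, the infimum of the factors achievable for Hybridization Number in FPT time is greater than 1 and at most 2. We have not determined its value. Our algorithm leaves only one outlet undoubled in each tree component of the frame, so these components are the natural place to look for an improvement. It would also be desirable to prove Theorem 3(a) from FPT ≠ W[1] directly.

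By the general equivalence between parameterized approximation and approximate kernelization [21], Theorem 1 yields a 2-approximate kernel whose size depends on $k$ alone. This size is exponential in $k\log k$. Is there an approximate kernel with a constant factor and polynomially many taxa? Can a constant factor be achieved in time $2^{O(k)}\,\mathrm{poly}(n,t)$?

Finally, we have not implemented the algorithm, and enumerating all frames is practical only for very small $k$. However, the test of Lemma 7 takes only $2^k\,\mathrm{poly}(n,t,k)$ time, and any network that it returns is correct for any frame. It could therefore be combined with a heuristic that proposes frames.
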